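\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\re}{Re}
\newcommand{\ZR}{\mathbb R}
\newcommand{\ZI}{\mathbb I}

\begin{document}

\title[On lower bounds for maximal Hilbert transforms]
{On lower bounds for maximal directional Hilbert transforms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Karagulyan's theorem that the maximal Hilbert
transform over any $N$ directions in the plane has $L^2$ norm at least
$c\sqrt{\log N}$. The proof is a binary search among the directions, and
its only tool from Fourier analysis is Plancherel's theorem. A small
change gives the extension of {\L}aba, Marinelli and Pramanik to
$L^p(\ZR^d)$, with a constant independent of $p$ and $d$.
\end{abstract}
\maketitle

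\section{Introduction}

Let $U$ be a set of unit vectors in $\ZR^2$. The Hilbert transform in a
direction $u\in U$ and the associated maximal operator act on Schwartz
functions by
\begin{equation*}
H_uf(x)=\mathrm{p.v.}\int_{-\infty}^{\infty}f(x-tu)\,\frac{dt}{t},
\qquad H_Uf(x)=\sup_{u\in U}|H_uf(x)|.
\end{equation*}
Each $H_u$ is the Fourier multiplier with symbol $-i\pi\sign(u\cdot\xi)$.
Hence, for finite $U$, the operator $H_U$ extends continuously to $L^2$.

For maximal averages in place of Hilbert transforms, Nagel, Stein and
Wainger \cite{NSW} proved $L^p$ bounds, $1<p<\infty$, over infinite
lacunary sets of directions. Karagulyan \cite{Kar} discovered that $H_U$
behaves differently: its $L^2$ norm is at least $c\sqrt{\log\#U}$,
whatever the geometry of $U$. This order is attained by lacunary sets
\cite{DD}, while equally spaced directions give the largest possible
order $\log\#U$ \cite{Dem}. {\L}aba, Marinelli and Pramanik \cite{LMP}
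extended the lower bound to $L^p(\ZR^d)$, $1<p<\infty$, with a constant
depending on $p$ and $d$. Versions for curves were obtained in
\cite{GRSY} and \cite{Wan}, and \cite{DP} is a recent survey. The lower
bounds in \cite{LMP}, \cite{GRSY} and \cite{Wan} all rest on the
construction of \cite{Kar}.

Our purpose is to give a simpler proof of the two theorems of
\cite{Kar}.

\begin{thm}\label{T1}
Let $U$ be infinite and $1\le p<\infty$. Then there is no constant $C$
such that $\|H_Uf\|_{L^p}\le C\|f\|_{L^2}$ for all Schwartz functions $f$
on $\ZR^2$.
\end{thm}

It is obtained by applying the next result to finite subsets of $U$.

\begin{thm}\label{T2}
Let $2\le\#U<\infty$ and $m=\lfloor\log_2\#U\rfloor$. Then for every
$1\le p<\infty$
\begin{equation*}
\|H_U\|_{L^2\to L^p}\ge\sqrt m\ge\sqrt{\tfrac12\log_2\#U}.
\end{equation*}
\end{thm}

A few more lines give a stronger statement, in which $H_U$ is defined on
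$\ZR^d$ by the same formulas. We write $Q$ for the unit cube and $\ZI_E$
for the indicator function of a set $E$.

\begin{thm}\label{T3}
Let $U$ be a set of unit vectors in $\ZR^d$, $d\ge2$, with
$2\le\#U<\infty$, and let $m=\lfloor\log_2\#U\rfloor$. There is a
measurable function $g$ with $|g|\le\ZI_Q$ such that
\begin{equation*}
\big|\big\{x\in Q:\ H_Ug(x)>\tfrac18\sqrt m\big\}\big|\ge\tfrac18.
\end{equation*}
In particular $\|H_U\|_{L^p\to L^{p,\infty}}\ge\sqrt m/64$ for all
$1<p<\infty$.
\end{thm}

This contains the level set estimate established in the course of the
proof in \cite{Kar}, as well as the main theorem of \cite{LMP}.

The underlying idea is Karagulyan's: one adds waves of high frequency,
each placed on a set where the earlier waves have prescribed signs. The
order in which these sets are matched with the directions goes back to
the rearrangement of the Haar system by Nikishin and Ul'yanov \cite{NU}.
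In \cite{Kar} the waves are smoothed so that their spectra lie in
disjoint sectors, then compared with a ``tree-system'', and finally
rearranged by a combinatorial lemma. We need none of these steps. We use
$m$ unsmoothed functions of modulus one on $Q$, and replace the
rearrangement lemma by the inequality $2^r>2^{r-1}+\dots+1$.
Orthogonality and the Riemann--Lebesgue lemma are replaced by the choice
of a factor $\pm1$ or $\pm i$ at each step. In Theorem~\ref{T3} a stopping
rule takes the place of the high moment estimates of \cite{LMP}. Freezing
a multiplier by modulation, choosing signs by the parallelogram law, and
stopping a sum when it becomes large are all standard devices.

\section{Proofs of the theorems}

Put $T_u=\frac i\pi H_u$, so that $T_u$ has symbol $\sign(u\cdot\xi)$. We
use the unitary Fourier transform with kernel $e^{-ix\cdot\xi}$. The lemma
below provides a wave on which all the $T_u$ act almost as multiplication
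by signs. For Theorem~\ref{T2} only the case $E=Q$ is needed.

\begin{lem}\label{L1}
Let $U$ be finite, $E\subset Q$ measurable and $f\in L^2$. Let $v$ be a
measurable vector field on $Q$ taking finitely many values, none of them
orthogonal to a vector of $U$. Then there is a measurable function $w$
with $|w|=\ZI_E$ such that
\begin{itemize}
\item[a)] $\displaystyle\int_Q\sum_{u\in U}
 \big|T_uw-\sign(u\cdot v)\,w\big|\le\frac18$,
\item[b)] $\displaystyle\int_Q|\re w|\ge\frac{|E|}2$,
\item[c)] $\|f+w\|_{L^2}^2\le\|f\|_{L^2}^2+1$.
\end{itemize}
\end{lem}

\begin{proof}
Let $w(x)=e^{i\lambda v(x)\cdot x}$ on $E$ and $w=0$ elsewhere. This is a
finite sum of functions $h(x)=e^{i\lambda a\cdot x}\ZI_A(x)$, where $a$ is
a value of $v$ and $A=\{x\in E: v(x)=a\}$. For $u\in U$, Plancherel's
theorem gives
\begin{equation*}
\|T_uh-\sign(u\cdot a)h\|_{L^2}^2
=\int\big|\sign(u\cdot\xi+\lambda\,u\cdot a)-\sign(u\cdot a)\big|^2\,
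|\widehat{\ZI_A}(\xi)|^2\,d\xi .
\end{equation*}
Since $u\cdot a\ne0$, this tends to $0$ as $\lambda\to+\infty$ by
dominated convergence. Summing over $a$ and $u$ and using $|Q|=1$, we get
a) for a large $\lambda$, which we now fix.

Multiplying $w$ by $i$ does not affect a). As
$|\re w|+|\re(iw)|\ge\ZI_E$, one of $w$ and $iw$ satisfies b); call it
$w$. Multiplying $w$ by $-1$ affects neither a) nor b), and by the
parallelogram law one of $w$ and $-w$ satisfies c).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Since $H_{-u}=-H_u$, we may enlarge $U$ so that $U=-U$, keeping the same
$m$. Then $N=\#U$ is even and $N\ge2^m$. List all real $\theta$ with
$(\cos\theta,\sin\theta)\in U$ in increasing order as $\theta_k$, where
$k$ runs over the \emph{odd} integers. For \emph{even} $j$ let
$\theta_j=(\theta_{j-1}+\theta_{j+1})/2$. Then $\theta_{l+N}=\theta_l+\pi$
for every integer $l$. Put
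\begin{equation*}
u_k=(\cos\theta_k,\sin\theta_k)\in U\quad(k\text{ odd}),\qquad
v_j=(-\sin\theta_j,\cos\theta_j)\quad(j\text{ even}).
\end{equation*}
The product $u_k\cdot v_j=\sin(\theta_k-\theta_j)$ is never zero, and
\begin{equation}\label{order}
\sign(u_k\cdot v_j)=\sign(k-j)\quad\text{if }|k-j|<2^m.
\end{equation}

We construct functions $f_n\in L^2$ and integer valued functions $j_n$ on
$Q$, starting from $f_0=0$ and $j_1=0$. For $n=1,\dots,m$ apply
Lemma~\ref{L1} with $E=Q$, $f=f_{n-1}$ and $v(x)=v_{j_n(x)}$. Let $w_n$ be
the resulting function and $R_n$ the integrand in a). Set $s_n(x)=1$ if
$\re w_n(x)\ge0$ and $s_n(x)=-1$ otherwise, and define
\begin{equation*}
f_n=f_{n-1}+w_n,\qquad j_{n+1}=j_n+2^{m-n}s_n.
\end{equation*}
The functions $j_1,\dots,j_m$ take finitely many values, all even, so each
step is legitimate. By c) we have $\|f_n\|_{L^2}^2\le n$.

The last function $k=j_{m+1}$ takes odd values, and for $1\le n\le m$
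\begin{equation*}
k-j_n=2^{m-n}s_n+2^{m-n-1}s_{n+1}+\dots+s_m.
\end{equation*}
This sum has modulus less than $2^m$, and its first term outweighs all the
others together. So \eqref{order} gives
\begin{equation*}
\sign\big(u_{k(x)}\cdot v_{j_n(x)}\big)=s_n(x),\qquad n=1,\dots,m.
\end{equation*}
Thus at almost every $x\in Q$ the single direction $u=u_{k(x)}$ satisfies
\begin{equation*}
\re T_uw_n(x)\ge s_n(x)\re w_n(x)-R_n(x)=|\re w_n(x)|-R_n(x)
\end{equation*}
for all $n$. Adding these inequalities we obtain
\begin{equation}\label{main}
\frac1\pi H_Uf_m\ge G:=\sum_{n=1}^m\big(|\re w_n|-R_n\big)
\quad\text{a.e. on }Q.
\end{equation}
By a) and b), $\int_QG\ge m(\frac12-\frac18)$. Hence
\begin{equation*}
\|H_Uf_m\|_{L^p}\ge\int_QH_Uf_m\ge\frac{3\pi}8\,m>\sqrt m\,\|f_m\|_{L^2}.
\qedhere
\end{equation*}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
Given $m\ge1$, choose $V\subset U$ with $\#V=2^m$. We have just found
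$f\in L^2$ with $\int_QH_Vf>\sqrt m\,\|f\|_{L^2}$. Both sides are
continuous on $L^2$, so $f$ may be taken to be a Schwartz function. Then
$\|H_Uf\|_{L^p}>\sqrt m\,\|f\|_{L^2}$, and $m$ is arbitrary.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
Lemma~\ref{L1} and its proof hold in every dimension. Assume again that
$U=-U$. Choose a linear map $L:\ZR^d\to\ZR^2$ such that $Lu\ne0$ and
$\det(Lu,Lu')\ne0$ whenever $u,u'\in U$ and $u'\ne\pm u$. This is possible
because only the zero sets of finitely many nonzero polynomials in the
entries of $L$ are excluded. The vectors $Lu/|Lu|$, $u\in U$, are distinct
and form a symmetric planar set, from which we define the angles
$\theta_l$ as before. Let $u_k\in U$ be the vector corresponding to
$\theta_k$, and put $v_j=L^{T}(-\sin\theta_j,\cos\theta_j)$. Then
$u_k\cdot v_j=|Lu_k|\sin(\theta_k-\theta_j)$ is nonzero and satisfies
\eqref{order}.

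Now repeat the construction with one change: at step $n$ use the set
\begin{equation*}
E_n=\{x\in Q:\ |f_{n-1}(x)|\le2\sqrt m\}
\end{equation*}
in place of $E=Q$. By induction $|f_n|\le3\sqrt m\,\ZI_Q$. We still have
$\|f_{n-1}\|_{L^2}^2\le m$, so $|E_n|\ge3/4$ by Chebyshev's inequality.
The proof of \eqref{main} is unchanged, and now
$\int_QG\ge m(\frac38-\frac18)=m/4$. Since $G\le m$, the set
$\{x\in Q:G(x)>m/8\}$ has measure at least $1/8$. Almost everywhere on
this set the function $g=f_m/(3\sqrt m)$ satisfies
$H_Ug>\pi\sqrt m/24>\sqrt m/8$. The last assertion follows because
$\|g\|_{L^p}\le1$.
\end{proof}

\end{document}
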